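\documentclass[onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bo}[1]{\bm{#1}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title{Private Random Access to Subsets and Substrings at the Entropy Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of source symbols is privately decodable from a codeword if a fixed set of codeword bits determines those symbols and discloses nothing else. Chandar, Tchamkerten, and Vatedka showed that single symbols of a stationary ergodic source are privately decodable at any rate above entropy, and asked whether the same holds for arbitrary subsets or for contiguous substrings. We settle both questions. At any rate above entropy, one code gives exactly private, error-free access to every substring, of any length, and to every subset of at most $\alpha n$ of the $n$ symbols, for a constant $\alpha>0$. The decoder reads a bounded number of bits per requested symbol. Conversely, for all Markov sources outside an explicit degenerate class, private access to subsets of size $t$ costs $\Omega(t)$ bits of redundancy. For these sources the entropy rate is therefore achievable if and only if $t=o(n)$. For memoryless sources and $t\geq\sqrt n$, the converse is tight up to a polylogarithmic factor.
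\end{abstract}

\section{Introduction}

Suppose that the output
\[
\bo X=(X_1,\ldots,X_n)
\]
of a stationary ergodic source with entropy rate $\cH$ is stored as a binary codeword
\[
\bo C=(C_1,\ldots,C_N).
\]
A reader is later granted the symbols $\bo X_A$, for a set $A\subseteq[n]$ unknown to the encoder, and is handed the codeword bits in some positions $\cI_A$. These bits must determine $\bo X_A$ and carry no further information about $\bo X$. Uncompressed storage meets this requirement for every $A$. We ask for which sets it can be met when $N$ is close to $n\cH$.

Chandar, Tchamkerten, and Vatedka~\cite{ctv} recently proved that it can be met for singletons, and left open the cases of arbitrary subsets and contiguous substrings. Their partial answer concerns Markov sources. It covers the sets with at most one position in each block of length $\Theta(\log n)$, and hence most sets of size $o(\sqrt{n/\log n})$.

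We show that, for every stationary ergodic source, all substrings and all sets of size $o(n)$ can be served at the entropy rate by a single code. We also show that $o(n)$ is the exact threshold for all nondegenerate Markov sources. For nondegenerate memoryless sources, we determine the redundancy needed for sets of size $t\geq\sqrt n$ up to a polylogarithmic factor.

The difficulty is that the lookup tables of~\cite{ctv} protect only one read, whereas a request may contain many symbols that share a table. Our decoder therefore does not look up such symbols. It recovers each of them from a parity check, by looking up masked versions of the \emph{other} symbols in the check. Although the checks are long enough to cost almost no rate, eight checks per symbol suffice to serve any small linear-size request without looking up two symbols in the same table. The converse shows that, in a nearly optimal code, the decision to read a given codeword bit essentially depends on a single source position. The code then behaves like a symbol-by-symbol code, and such a code cannot reach entropy.

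\subsection*{Related work}

\emph{Private local decoding.}
The problem was introduced in~\cite{ctv23}. Entropy-achieving schemes for single symbols appear in~\cite{ctv25,simple} for memoryless sources, and in~\cite{ctv} for sources with memory. From~\cite{ctv} we borrow the shared lookup table, masking by constant shifts, and the splitting of a sequence into typical blocks and block-sparse errors. Randomly permuted tables are also a classical tool in secure computation~\cite{fkn94}. Without privacy, a bounded number of probes per symbol was achieved in~\cite{mcw}.

\emph{Batch codes.}
Using parity checks to spread a batch of requests over many storage units is the idea behind the batch codes of Ishai \emph{et al.}~\cite{ikos}; see~\cite{dgrs} for graph-based constructions. Here the units are compressed and overlap one another, and privacy places further constraints on the recovery sets.

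\emph{Fourier methods.}
Our converse applies the Friedgut--Kalai--Naor (FKN) theorem~\cite{fkn,nayar} in the manner of Kalai's proof of Arrow's theorem~\cite{kalai}. Our scheme for memoryless sources uses Gallager's many-to-one mapping of a linear code~\cite{gallager}. It then corrects approximate marginals to exact ones, a step in the spirit of~\cite{agm,ah} and related to the marginal problem studied in~\cite{ctv25}.

\subsection*{Paper organization}

Section~\ref{sec:main} gives the model and the results. Section~\ref{sec:ach} proves achievability for ergodic sources, and Section~\ref{sec:conv} proves the converse. Section~\ref{sec:iid} treats the redundancy of memoryless sources. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries and main results}\label{sec:main}

The source alphabet $\cX$ has size $q\geq2$ and is identified with $\Z_q$. We write $\log$ for the binary logarithm.

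\begin{definition}[Code for a family of requests]
Let $\cF$ be a family of subsets of $[n]$, called \emph{requests}. A length-$N$ code for $\cF$ consists of:
\begin{itemize}
\item a randomized encoder from $\cX^n$ to $\{0,1\}^N$;
\item for each $A\in\cF$, a fixed set $\cI_A\subseteq[N]$ and a decoder $f_A:\{0,1\}^{|\cI_A|}\to\cX^A$.
\end{itemize}
\end{definition}

\begin{definition}[Zero-error privacy]
The code is \emph{zero-error private} on $\cS\subseteq\cX^n$ if, for every $A\in\cF$, the decoder $f_A$ outputs $\bo x_A$ with probability one whenever $\bo x\in\cS$ is encoded, and
\[
P_{\bo C_{\cI_A}\mid\bo X=\bo x}=P_{\bo C_{\cI_A}\mid\bo X=\bo x'}
\qquad\text{for all }\bo x,\bo x'\in\cS\text{ with }\bo x_A=\bo x'_A.
\]
Rate $R$ is \emph{achievable} for families $\{\cF_n\}$ if, for all large $n$, some code for $\cF_n$ of length at most $nR$ is zero-error private on a set $\cS_n$ with $\Pr(\bo X\in\cS_n)=1-o(1)$.
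\end{definition}

For singletons, this is the zero-error notion of~\cite{ctv}. As in that work, the guarantee concerns the observation associated with one request.

Let $\cF_n(t,r)$ be the family of sets that differ in at most $t$ positions from a union of at most $r$ intervals of $[n]$. Thus $\cF_n(t,0)$ consists of all sets of size at most $t$, and $\cF_n(0,1)$ of all substrings. The family $\cF_n(t,1)$ contains both, as well as every substring with up to $t$ symbols withheld.

\begin{theorem}\label{thm:ach}
Consider a stationary ergodic source with entropy rate $\cH$, and let $R>\cH$. There exist constants $\alpha,\kappa>0$ and a sequence $r_n\to\infty$ such that $R$ is achievable for $\cF_n(\alpha n,r_n)$, with
\[
|\cI_A|\leq\kappa|A|\qquad\text{for every request }A.
\]
For a finite-order Markov source, there is moreover $c>0$ such that any $1\leq r_n\leq cn/\log n$ may be used, with $\Pr(\bo X\notin\cS_n)\leq e^{-cn/r_n}$ for all large $n$.
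\end{theorem}

Restricted to singletons, Theorem~\ref{thm:ach} gives the main theorem of~\cite{ctv} with a bounded number of probes.

Some limit on the requests is necessary. For a Bernoulli($p$) source, a set of probability above $\max\{p,1-p\}$ contains, for each $i$, two sequences that differ only at $i$. Distinct requests then need distinct sets $\cI_A$, so serving all $2^n$ requests forces $N\geq n$. Our second result says that any fixed linear size already has a price, over any alphabet.

\begin{definition}[Flat source]
For a stationary Markov source of order $k\geq0$, let $P_v$ be the law of $X_{k+1}$ given the context $(X_1^k,X_{k+2}^{2k+1})=v$. The source is \emph{flat} if there is an integer $s\geq0$ such that, for every context of positive probability, $P_v$ is uniform on $2^s$ symbols.
\end{definition}

A memoryless source is flat exactly when it is uniform on $2^s$ symbols, in which case storing each symbol separately is optimal and serves all requests. A Markov source with positive transition probabilities is flat only if it is memoryless and uniform.

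\begin{theorem}\label{thm:conv}
For every stationary Markov source of order $k\geq0$ that is not flat, there is $c>0$ with the following property. Let $2k+1\leq t\leq n$, and suppose that a length-$N$ code for $\cF_n(t,0)$ satisfies
\begin{equation}\label{eq:weak}
H(\bo X\mid\bo C)\leq\Lambda,\qquad
H(\bo X_A\mid\bo C_{\cI_A})\leq\Lambda,\qquad
I(\bo X;\bo C_{\cI_A}\mid\bo X_A)\leq\Lambda
\end{equation}
for every request $A$. Then
\[
N\geq n\cH+ct-2\Lambda .
\]
\end{theorem}

If a code is zero-error private on $\cS_n$, then conditioning on whether $\bo X\in\cS_n$ gives \eqref{eq:weak} with
\begin{equation}\label{eq:Lambda}
\Lambda=1+\Pr(\bo X\notin\cS_n)\,n\log q .
\end{equation}
The two theorems therefore locate the threshold.

\begin{corollary}[Threshold for arbitrary subsets]
For a stationary ergodic Markov source of finite order that is not flat, all rates above $\cH$ are achievable for $\cF_n(t_n,0)$ if and only if $t_n=o(n)$.
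\end{corollary}

By Fano's inequality, the threshold is unchanged if one tolerates a vanishing block error probability and $o(n)$ bits of leakage. Our last result shows that the term $ct$ has nearly the right order.

\begin{theorem}\label{thm:iid}
For a memoryless source and $1\leq t\leq n$, let $N^*(n,t)$ be the least length of a code for $\cF_n(t,0)$ that is zero-error private on a set of probability at least $1-1/n$. Then
\[
N^*(n,t)\leq n\cH+O\bigl(\sqrt{n\log n}+t\log^6n\bigr),
\]
where the implied constant depends only on the source.
\end{theorem}

Here \eqref{eq:Lambda} gives $\Lambda=O(1)$. For a memoryless source that is not flat and $t\geq\sqrt n$, the optimal redundancy $N^*(n,t)-n\cH$ thus lies between $\Omega(t)$ and $O(t\log^6n)$.

\section{Proof of Theorem~\ref{thm:ach}}\label{sec:ach}

The argument has three parts:
\begin{itemize}
\item Section~\ref{sec:lut} describes a lookup table (LUT) from which one masked symbol can be read privately.
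\item Section~\ref{sec:checks} provides parity checks that turn any small request into reads of distinct tables.
\item Sections~\ref{sec:enc}--\ref{sec:priv} assemble the code and verify its rate, reliability, and privacy.
\end{itemize}

\subsection{Masked LUT}\label{sec:lut}

The following is a version of the shared LUT of~\cite{ctv} with eight masks.

\begin{lemma}[Masked LUT]\label{lem:lut}
Let $\cT\subseteq\Z_q^b$ be nonempty, and let $b$ divide $w$. Pairs $(\bo z,\bo v)\in\cT^{w/b}\times\Z_q^8$ have a randomized encoding of length
\[
\frac wb\left\lceil\log(q^8|\cT|)\right\rceil+8bq^8|\cT|\lceil\log q\rceil
\]
with the following property. For each $j\in[w]$ and $\lambda\in[8]$, a fixed set of bits, called the \emph{probe} $(j,\lambda)$, determines $z_j+v_\lambda$, and its law depends on $(\bo z,\bo v)$ only through $z_j+v_\lambda$.
\end{lemma}

\begin{proof}
Form a table with $8b$ columns and one row
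\[
(\bo u+v'_1\bo 1,\ldots,\bo u+v'_8\bo 1)
\]
for each $(\bo u,\bo v')\in\cT\times\Z_q^8$. Store it with its rows in uniformly random order. For each length-$b$ block $\bo u$ of $\bo z$, store a pointer to the row of $(\bo u,\bo v)$.

The probe consists of the pointer of the block containing $j$ and the whole column corresponding to $j$ and $\lambda$. The entry pointed to is $z_j+v_\lambda$. Exchanging two rows that agree in this column preserves both the column and the law of the ordering. Hence the law of the probe depends only on that entry.
\end{proof}

\subsection{Free checks}\label{sec:checks}

Consider a symmetric adjacency relation on $[n]$ in which every position is adjacent to itself and has at most $K$ neighbors, itself included. In the code, two positions will be adjacent when they share a table.

Consider also eight partitions of $[n]$, called \emph{layers}, into sets of size $L$, called \emph{checks}. Let $Q(i,\lambda)$ be the check of layer $\lambda$ containing $i$. The elements of $Q(i,\lambda)\setminus\{i\}$ are the \emph{helpers} of the pair $(i,\lambda)$.

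\begin{definition}[Free pair]\label{def:free}
Let $i\in T\subseteq[n]$. The pair $(i,\lambda)$ is \emph{free in $T$} if:
\begin{itemize}
\item[(a)] no neighbor of $i$ is a helper of a pair $(j,\lambda)$ with $j\in T$;
\item[(b)] no helper of $(i,\lambda)$ is adjacent to an element of $T$ or to another helper of $(i,\lambda)$;
\item[(c)] no helper of $(i,\lambda)$ is adjacent to a helper of a pair $(j,\mu)$ with $j\in T\setminus\{i\}$ and $\mu\in[8]$.
\end{itemize}
\end{definition}

\begin{lemma}[Existence of free pairs]\label{lem:free}
Let $L\geq2$ divide $n$, and put $\rho(L,K)=10^{-6}L^{-4}K^{-12}$. For any such adjacency relation, the layers can be chosen so that every nonempty $T$ with $|T|\leq\rho(L,K)n$ has a free pair.
\end{lemma}

The proof is in Appendix~A. What matters is that the number of layers does not grow with $L$ or $K$.

\begin{corollary}[Scheduling]\label{cor:sched}
With these layers, every $T$ with $|T|\leq\rho(L,K)n$ admits an assignment $\lambda:T\to[8]$ such that:
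\begin{itemize}
\item[i.] the helpers of the pairs $(i,\lambda(i))$, $i\in T$, are all distinct and pairwise nonadjacent;
\item[ii.] if $i,j\in T$ and $\lambda(i)=\lambda(j)$, then no helper of $(i,\lambda(i))$ is adjacent to $j$.
\end{itemize}
\end{corollary}

\begin{proof}
Take a free pair $(i,\lambda)$, set $\lambda(i)=\lambda$, delete $i$ from $T$, and repeat. Each required condition involves at most two elements of $T$, and follows from Definition~\ref{def:free} applied to the one deleted first.
\end{proof}

The same lemma handles sparse vectors. In this second use, the checks are called \emph{cells}.

\begin{corollary}[Sparse vectors]\label{cor:sparse}
Let $L\geq2$ divide $\ell$, and let $\delta=\rho(L,1)/2$. There are eight partitions of $[\ell]$ into cells of size $L$ such that, for every $\bo e\in\Z_q^\ell$ with $\|\bo e\|_0\leq\delta\ell$:
\begin{itemize}
\item[i.] $\bo e=\sum_{k=1}^8\bo e^{(k)}$, where $\bo e^{(k)}$ has at most one nonzero entry in each cell of partition $k$;
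\item[ii.] no other vector of weight at most $\delta\ell$ has the same sum as $\bo e$ over every cell.
\end{itemize}
\end{corollary}

\begin{proof}
Let adjacency be equality. For (i), schedule the support of $\bo e$, and let $\bo e^{(k)}$ keep the entries assigned to layer $k$. For (ii), the support of the difference of two distinct such vectors has a free pair. By (b), the corresponding cell meets this support in exactly one position, so the two sums over that cell differ.
\end{proof}

\subsection{Encoding}\label{sec:enc}

We use the following standard form of typicality, proved in Appendix~B.

\begin{lemma}[Typical blocks]\label{lem:typ}
Let $\varepsilon>0$ and $0<\delta<1$. For every large $b$, there is a nonempty $\cT\subseteq\cX^b$ with $|\cT|\leq2^{b(\cH+4\varepsilon)}$ such that
\[
p(\ell)=\Pr\Bigl(\text{more than }\tfrac{\delta\ell}{2b}\text{ of the }\tfrac\ell b\text{ consecutive blocks of }X_1^\ell\text{ lie outside }\cT\Bigr)
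\]
tends to zero as $\ell\to\infty$ through multiples of $b$. For a finite-order Markov source, it does so exponentially.
\end{lemma}

\emph{Parameters.}
Let $\varepsilon=(R-\cH)/8$. Choose $L\geq2$ so that
\begin{equation}\label{eq:L}
8\lceil\log(q^9L)\rceil+16\lceil\log q\rceil\leq\varepsilon L,
\end{equation}
and set $\delta=\rho(L,1)/2$. Take $b\geq(8\log q+1)/\varepsilon$ and $\cT$ from Lemma~\ref{lem:typ}. Let $w$ be a large multiple of $bL$, fixed below, and put
\[
\alpha=\frac{\rho(L,9w)}{24Lw}.
\]
None of these quantities depends on $n$. Given $1\leq r=o(n)$, let
\[
m=\lceil r/\alpha\rceil,\qquad \ell=w\left\lceil\frac n{wm}\right\rceil,\qquad n'=m\ell=n+o(n).
\]
Cut $[n']$ into consecutive \emph{segments} of length $\ell$, the segments into \emph{groups} of length $w$, and the groups into \emph{blocks} of length $b$. Equip each segment with the cells of Corollary~\ref{cor:sparse}.

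\emph{Decomposition.}
Extend $\bo x$ to length $n'$ by a fixed suffix, chosen so that every block lying entirely beyond position $n$ belongs to $\cT$. Let $\bo y$ be obtained by replacing each block outside $\cT$ by a fixed element of $\cT$, and put $\bo e=\bo x-\bo y$. On any group, $\bo y$ and $\bo e$ are functions of the restriction of $\bo x$ to that group.

Let $\cS_n$ consist of the sequences for which $\bo e$ has weight at most $\delta\ell$ in every segment. The block containing position $n$ contributes at most $b\leq\delta\ell/2$ to this weight, for large $n$. By stationarity,
\begin{equation}\label{eq:prob}
\Pr(\bo X\notin\cS_n)\leq m\,p(\ell).
\end{equation}
Sequences outside $\cS_n$ are encoded arbitrarily. For $\bo x\in\cS_n$, Corollary~\ref{cor:sparse}.i in each segment gives
\[
\bo x=\bo y+\bo e^{(1)}+\cdots+\bo e^{(8)}.
\]

\emph{Buckets.}
We distribute these nine components over \emph{buckets}. A bucket $\beta$ is a set of $w$ positions carrying a vector $\bo z_\beta$.
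\begin{itemize}
\item Each group is a bucket. It carries the restriction of $\bo y$, a concatenation of words from $\cT$.
\item For each $k\in[8]$, the cells of partition $k$ are collected into buckets of $w/L$ cells. Such a bucket carries the restriction of $\bo e^{(k)}$. Listed cell by cell, this is a concatenation of words from $\{\bo u\in\Z_q^L:\|\bo u\|_0\leq1\}$, a set of size at most $qL$.
\end{itemize}
Every position $j$ lies in nine buckets, and $x_j=\sum_{\beta\ni j}z_{\beta,j}$. Call two positions adjacent if they share a bucket. Fix eight layers of checks on $[n']$ by Lemma~\ref{lem:free}, with $K=9w$.

\emph{Codeword.}
Draw independent uniform masks $V_{\beta,\lambda}\in\Z_q$, for all buckets $\beta$ and all $\lambda\in[8]$. The codeword contains:
\begin{enumerate}
\item for each bucket, the masked LUT of $(\bo z_\beta,\bo V_\beta)$, with independent randomness;
\item all the masks;
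\item for each layer $\lambda$ and each check $Q$ of that layer, the \emph{check sum}
\begin{equation}\label{eq:check}
\sum_{j\in Q}\sum_{\beta\ni j}(z_{\beta,j}+V_{\beta,\lambda});
\end{equation}
\item for each cell, the sum of $\bo e$ over that cell.
\end{enumerate}

\emph{Rate and probability.}
The pointers of the groups take at most $(\cH+5\varepsilon)n'$ bits. By \eqref{eq:L}, the other pointers, the check sums, and the cell sums take at most $\varepsilon n'$ bits together. There are $9n'/w$ buckets, and the size of the table and masks of a bucket does not depend on $w$. Fix $w$ so that these take at most $\varepsilon n'$ bits in total. Then
\[
N\leq(\cH+7\varepsilon)n'\leq nR
\]
for large $n$.

The bound \eqref{eq:prob} tends to zero for each fixed $r$, and hence for some $r=r_n\to\infty$ with $r_n=o(n)$. For a Markov source, $\ell\geq\alpha n/(2r)$ gives $m\,p(\ell)\leq ne^{-c'n/r}$ for some $c'>0$. If $c$ is small enough, this is at most $e^{-cn/r}$ whenever $r\leq cn/\log n$.

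\subsection{Decoding}

Fix $A\in\cF_n(\alpha n,r)$. Call a group \emph{open} if it is contained in $A$, and let $A^\circ$ be the union of the open groups. Call a cell \emph{mixed} if it meets both $A^\circ$ and its complement. The set of \emph{targets} is
\[
T=(A\setminus A^\circ)\cup\{i\in A^\circ: i\text{ lies in a mixed cell}\}\subseteq A .
\]

We first bound $|T|$. By trimming the ends of at most $r$ intervals, we find a union of segments $J$ that differs from $A$ in at most $\alpha n+2r\ell\leq3\alpha n'$ positions. Let $D$ be the union of the groups containing these positions, so that $|D|\leq3w\alpha n'$. Outside $D$, the sets $A$, $A^\circ$, and $J$ coincide. In particular, $A\setminus A^\circ\subseteq D$. Every cell lies in one segment, so every mixed cell meets $D$. Thus $T$ is covered by the cells meeting $D$, and
\[
|T|\leq8L|D|\leq\rho(L,9w)\,n'.
\]

Fix an assignment $\lambda:T\to[8]$ from Corollary~\ref{cor:sched}. The decoder reads:
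\begin{itemize}
\item for each target $i$, the sum of the check $Q(i,\lambda(i))$ and the nine masks $V_{\beta,\lambda(i)}$, $\beta\ni i$;
\item for each target $i$ and each helper $j$ of $(i,\lambda(i))$, the probe $(j,\lambda(i))$ in each of the nine buckets containing $j$;
\item the entire masked LUT and all the masks of each open group;
\item the sums of the cells contained in $A^\circ$.
\end{itemize}
These positions form $\cI_A$, and they depend only on $A$. Each target, each open group, and each cell inside $A^\circ$ accounts for a bounded number of bits. Hence $|\cI_A|\leq\kappa|A|$ for a constant $\kappa$.

For a target $i$, the probes give all terms of \eqref{eq:check} with $j\neq i$. Subtracting them and the nine masks leaves $x_i$. This recovers $\bo x_T$, and in particular $\bo x$ on $A\setminus A^\circ$.

The open groups give $\bo y$ on $A^\circ$. Let $\bo e^\circ$ equal $\bo e$ on $A^\circ$ and zero elsewhere. The decoder knows every cell sum of $\bo e^\circ$. Indeed, the sum is read if the cell lies in $A^\circ$, it is zero if the cell avoids $A^\circ$, and for a mixed cell it is computed from the values $e_i=x_i-y_i$, $i\in T\cap A^\circ$. By Corollary~\ref{cor:sparse}.ii in each segment, these sums determine $\bo e^\circ$. Thus $\bo x_A$ is recovered without error.

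\subsection{Privacy}\label{sec:priv}

Fix $\bo x\in\cS_n$. For each bucket $\beta$, let $O_\beta$ denote everything read from its masked LUT and its masks. The variables $O_\beta$ are independent. There are three cases.
\begin{itemize}
\item Suppose $\beta$ is an open group. The law of $O_\beta$ is determined by $\bo y$ on $\beta$, and hence by $\bo x_A$.
\item Suppose $\beta$ is not an open group and is not probed. Then $O_\beta$ is a possibly empty list of uniform masks.
\item Suppose $\beta$ is not an open group and is probed. By Corollary~\ref{cor:sched}.i, it is probed exactly once, say at $(j,\lambda)$. The mask $V_{\beta,\lambda}$ is not read. Otherwise $\beta$ would contain a target assigned to layer $\lambda$, and this target would be adjacent to the helper $j$, contrary to Corollary~\ref{cor:sched}.ii. Given the other seven masks, $z_{\beta,j}+V_{\beta,\lambda}$ is uniform. By Lemma~\ref{lem:lut}, the conditional law of the probe is then the uniform mixture of $q$ fixed laws. So the law of $O_\beta$ does not depend on $\bo x$.
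\end{itemize}
The joint law of the $O_\beta$ therefore depends only on $\bo x_A$.

The cell sums that are read are functions of $\bo x_A$. The check sum read for a target $i$ equals $x_i$ plus masks and probed values that are contained in the $O_\beta$. Hence $\bo C_{\cI_A}$ is a fixed function of $\bo x_A$ and the $O_\beta$, and its law depends only on $\bo x_A$. This proves Theorem~\ref{thm:ach}. \qed

\section{Large subsets incur a rate penalty}\label{sec:conv}

We need the FKN theorem for a biased measure. Let $S\subseteq[m]$ contain each element independently with probability $1/3$, and put
\[
\chi_i(S)=\frac{3\cdot\mathbf 1\{i\in S\}-1}{\sqrt2}.
\]
The products $\prod_{i\in F}\chi_i$, $F\subseteq[m]$, form an orthonormal basis. We write $\hat\varphi(F)$ for the coefficients of a function $\varphi$ in this basis.

\begin{lemma}[Biased FKN theorem]\label{lem:fkn}
There is an absolute constant $c_0$ such that every $\{0,1\}$-valued $\varphi$ differs, with probability at most $c_0\sum_{|F|\geq2}\hat\varphi(F)^2$, from one of the functions $0$, $1$, $\mathbf 1\{i\in S\}$, $\mathbf 1\{i\notin S\}$, $i\in[m]$.
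\end{lemma}

When the sum is below an absolute constant, this follows from~\cite[Theorem~2]{nayar} by rounding the one-variable approximation given there. Otherwise it is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Put
\[
\xi=N-H(\bo X)+2\Lambda .
\]
Since $H(\bo X)\geq n\cH$, it suffices to show that $\xi\geq ct$. All implied constants below are absolute.

By \eqref{eq:weak}, we have $H(\bo C)\geq H(\bo X)-\Lambda$ and $H(\bo C\mid\bo X)\leq N-H(\bo X)+\Lambda$. Hence $\xi\geq\Lambda$, and for all $J\subseteq[N]$ and all requests $A$,
\begin{equation}\label{eq:facts}
H(\bo C_J\mid\bo C_{[N]\setminus J})\geq|J|-\xi,\qquad
H(\bo C_{\cI_A}\mid\bo X_A)\leq\xi,\qquad
H(\bo X_A\mid\bo C_{\cI_A})\leq\xi .
\end{equation}

\emph{Step 1: the sizes of the read sets.}
Let $m=\lfloor(t-k)/(k+1)\rfloor$, so that $m\geq t/(3k+2)$. Put $U_i=X_{i(k+1)}$ for $i\in[m]$. Let $B$ consist of the other positions of $[m(k+1)+k]$, and let $V=\bo X_B$. We write $H_V$ for entropy conditioned on $V$.

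Every window of $k+1$ consecutive positions in this range contains exactly one $U_i$. By the Markov factorization, the $U_i$ are independent given $V$, and $U_i$ has law $P_v$, where $v$ is its context. By stationarity, $h=H_V(U_i)$ does not depend on $i$.

For $S\subseteq[m]$, consider the request $A(S)=B\cup\{i(k+1):i\in S\}$, and let $J_S=\cI_{A(S)}\setminus\cI_B$. Applying \eqref{eq:facts} to $A(S)$ and $B$ gives
\begin{equation}\label{eq:JS}
H_V(\bo C_{J_S}\mid\bo U_S)\leq\xi,\qquad H_V(\bo U_S\mid\bo C_{J_S})\leq2\xi .
\end{equation}
Also, for any $J$ disjoint from $\cI_B$,
\begin{equation}\label{eq:unif}
H_V(\bo C_J)\geq H(\bo C_J\mid\bo C_{\cI_B})-H(V\mid\bo C_{\cI_B})\geq|J|-2\xi .
\end{equation}
By \eqref{eq:JS} and \eqref{eq:unif}, any collection of at most four sets $S_a\subseteq[m]$ satisfies
\begin{equation}\label{eq:size}
\Bigl|\bigcup_aJ_{S_a}\Bigr|=h\,\Bigl|\bigcup_aS_a\Bigr|+O(\xi).
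\end{equation}

\emph{Step 2: assigning codeword bits to source positions.}
Let $J_*=J_{[m]}$. Place each element of $[m]$ independently and uniformly in one of three sets $S_1,S_2,S_3$. By \eqref{eq:size}, each of
\[
\sum_{a=1}^3|J_{S_a}|,\qquad\Bigl|\bigcup_{a=1}^3J_{S_a}\Bigr|,\qquad\Bigl|J_*\cup\bigcup_{a=1}^3J_{S_a}\Bigr|,\qquad|J_*|
\]
equals $hm+O(\xi)$. Consequently $|J_{S_1}\setminus J_*|=O(\xi)$, and all but $O(\xi)$ elements of $J_*$ lie in exactly one $J_{S_a}$. Define
\[
\varphi_j(S)=\mathbf 1\{j\in J_S\},\qquad
\eta_j=\Pr\Bigl(\sum_{a=1}^3\varphi_j(S_a)\neq1\Bigr).
\]
We have shown that $\sum_{j\in J_*}\eta_j=O(\xi)$.

Since $\E[\chi_i(S_1)\chi_i(S_2)]=-1/2$,
\[
4\eta_j\geq\operatorname{Var}\Bigl(\sum_{a=1}^3\varphi_j(S_a)\Bigr)
=3\sum_{F\neq\emptyset}\Bigl(1+2\bigl(-\tfrac12\bigr)^{|F|}\Bigr)\hat\varphi_j(F)^2
\geq\frac94\sum_{|F|\geq2}\hat\varphi_j(F)^2 .
\]
By Lemma~\ref{lem:fkn}, $\varphi_j$ differs with probability $O(\eta_j)$ from one of the functions listed there. For $0$, $1$, and $\mathbf 1\{i\notin S\}$, the sum over $S_1,S_2,S_3$ is $0$, $3$, and $2$, respectively. In these cases $\eta_j$ is bounded below by an absolute constant, and $\varphi_j$ is trivially $O(\eta_j)$-close to every function. So in all cases there is $i(j)\in[m]$ with
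\[
\Pr\bigl(\varphi_j(S)\neq\mathbf 1\{i(j)\in S\}\bigr)=O(\eta_j),
\]
where $S=S_1$. The sets $K_i=\{j\in J_*:i(j)=i\}$ partition $J_*$, and
\begin{equation}\label{eq:sym}
\E\,\Bigl|J_S\,\triangle\bigcup_{i\in S}K_i\Bigr|=O(\xi).
\end{equation}

\emph{Step 3: reduction to one symbol.}
Let $s_i=|K_i|$, $Y_i=\bo C_{K_i}$, and $Z_i=(U_i,Y_i)$. By \eqref{eq:JS} and \eqref{eq:sym},
\[
\E_S\,H_V(\bo Z_S)\leq hm/3+O(\xi).
\]
Take $S$ independent of $(\bo X,\bo C)$, and put $W_i=(V,S\cap[i-1],\bo Z_{S\cap[i-1]})$. By the chain rule, the left side equals $\frac13\sum_iH(Z_i\mid W_i)$. Hence
\begin{equation}\label{eq:Z}
\sum_iH(Z_i\mid W_i)\leq hm+O(\xi).
\end{equation}
In the other direction,
\begin{align*}
\frac23\sum_iH(U_i\mid W_i)
&=\E_S\sum_{i\notin S}H_V(U_i\mid\bo Z_{S\cap[i-1]})\\
&\geq\E_S\,H_V(\bo U_{[m]}\mid\bo Z_S)\\
&\geq H_V(\bo U_{[m]})-\E_S\,H_V(\bo Z_S)\ \geq\ \frac23hm-O(\xi).
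\end{align*}
The same bound holds with $Y_i$ in place of $U_i$, because \eqref{eq:unif} gives $H_V(\bo Y_{[m]})\geq hm-O(\xi)$. Combining these two bounds with \eqref{eq:Z} and $\sum_is_i=hm+O(\xi)$, we get
\begin{equation}\label{eq:single}
\sum_{i=1}^m\Bigl[h-H(U_i\mid W_i)+s_i-H(Y_i\mid W_i)+H(U_i\mid Y_i,W_i)+H(Y_i\mid U_i,W_i)\Bigr]\leq O(\xi).
\end{equation}

For a law $P$ on $\cX$ and an integer $s\geq0$, define
\[
\gamma(P,s)=\min\bigl\{D(P_U\|P)+s-H(Y)+H(U\mid Y)+H(Y\mid U)\bigr\},
\]
where the minimum is over all laws of $(U,Y)$ on $\operatorname{supp}(P)\times\{0,1\}^s$. It is attained, by compactness. It is nonnegative, and vanishes only if $P$ is uniform on $2^s$ symbols. Moreover, $\gamma(P,s)\geq s-\log q$. Since the source is not flat,
\[
\gamma_*=\inf_{s\geq0}\sum_v\Pr(v)\,\gamma(P_v,s)>0,
\]
where the sum is over contexts.

Finally, $h-H(U_i\mid W_i)=\E\,D(P_{U_i\mid W_i}\|P_{U_i\mid V})$. Conditioning on the value of $W_i$ shows that each term of \eqref{eq:single} is at least $\gamma_*$. Thus $\gamma_*m=O(\xi)$, as required.
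\end{proof}

\section{Near-optimal redundancy for memoryless sources}\label{sec:iid}

The code of Section~\ref{sec:ach} uses many tables for each target, which is too wasteful for Theorem~\ref{thm:iid}. We use instead two propositions. The first reduces the problem to the private evaluation of sparse linear forms, and the second solves that problem.

\begin{proposition}[Linear representation]\label{prop:rep}
Consider a memoryless source with $\cH>0$. Let $n$ be large, $1\leq t\leq n/\log n$, and $d=\lceil\log n\rceil$. There exist
\[
N_0=n\cH+O\bigl(\sqrt{n\log n}+t\log n\bigr),
\]
a map $g:\F_2^d\to\cX$, and an affine map $\bo u:\F_2^{N_0}\to(\F_2^d)^n$ whose output bits each depend on $O(\log^3n)$ input bits, with the following property. For every $\bo x$ in a set of probability at least $1-1/n$, there is a random $\bo Z\in\F_2^{N_0}$ such that, whenever $|A|\leq t$, the vector $\bo u(\bo Z)_A$ is exactly uniform on $\prod_{i\in A}g^{-1}(x_i)$.
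\end{proposition}

\begin{proposition}[Private linear forms]\label{prop:lin}
Let $s,\Delta\geq1$ and $N_0\geq2$. Vectors $\bo z\in\F_2^{N_0}$ have a randomized encoding of length
\[
N_0+O\bigl(s\Delta\log^2(s\Delta N_0)\bigr)
\]
with the following property. For any list of at most $s$ linear forms, each involving at most $\Delta$ variables, some fixed set of bits determines their values at $\bo z$ and has a law that depends only on these values.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
If $\cH=0$ there is nothing to store, and if $t>n/\log n$ we store the source uncompressed. Otherwise, draw $\bo Z$ as in Proposition~\ref{prop:rep}, and encode it by Proposition~\ref{prop:lin} with $s=td$ and $\Delta=O(\log^3n)$. The length is $N_0+O(t\log^6n)$.

For a request $A$, read the forms that give $\bo u(\bo Z)_A$, and apply $g$ to recover $\bo x_A$. The law of the observation is determined by the law of $\bo u(\bo Z)_A$, which is determined by $\bo x_A$.
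\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Let $P$ be the source law, and discard symbols of probability zero. Choose $g$ with $|g^{-1}(a)|\geq\lfloor2^dP(a)\rfloor$ for every $a$. Define
\[
\Omega_{\bo x}=\prod_{i=1}^ng^{-1}(x_i),\qquad p_{\bo x}=2^{-nd}|\Omega_{\bo x}| .
\]
Since $2^d\geq n$, we have $p_{\bo x}\geq c_1P^n(\bo x)$ for a constant $c_1>0$. By Hoeffding's inequality, there is $B=n\cH+O(\sqrt{n\log n})$ such that $P^n(\bo X)\geq2^{-B}$ with probability at least $1-1/(2n)$. Call such sequences typical. Set
\[
M=(n2^d)^t,\qquad N_0=\lceil B+4\log M+2\log n\rceil=\Theta(n).
\]

\emph{A random sparse map.}
Let $\bo u(\bo z)=G\bo z+\bo u_0$. Here $\bo u_0$ is uniform, and $G$ is an independent $nd\times N_0$ matrix with i.i.d.\ Bernoulli($\pi$) entries, where $\pi=(\log n)^3/n$. For $\bo y\in\F_2^{nd}$ of weight $j$,
\[
\Pr(\bo y^{\mathsf T}G=0)=\Bigl(\frac{1+(1-2\pi)^j}2\Bigr)^{N_0}.
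\]
Put $j_0=\ln(2N_0)/(2\pi)$. For $j\geq j_0$, this probability is at most $2^{1-N_0}$. For $1\leq j<j_0$, concavity gives $1-e^{-2\pi j}\geq j/(2j_0)$, so it is at most
\[
e^{-jN_0/(4j_0)}=e^{-\Omega(j\log^2n)}.
\]
Let $\mathcal E$ be the event that every nonzero $\bo y$ with $\bo y^{\mathsf T}G=0$ has weight at least $j_0$, and that every row of $G$ has weight at most $2\pi N_0$. There are at most $(nd)^j$ vectors of weight $j$. A union bound and the Chernoff bound therefore give $\Pr(\mathcal E^c)=o(1/n)$.

\emph{Approximate uniformity.}
Fix a typical $\bo x$. Identify each $g^{-1}(x_i)$ with a cyclic group, so that $\Omega_{\bo x}$ is a product group. Let $\Gamma_j$ be the set of its characters that are nontrivial in at most $j$ coordinates. Then $|\Gamma_t|\leq M$ and $|\Gamma_{2t}|\leq M^2$.

For $\chi\in\Gamma_{2t}$, let $F_\chi$ be the function on $\F_2^{nd}$ equal to $\chi$ on $\Omega_{\bo x}$ and to zero elsewhere. Its Fourier expansion over $\F_2^{nd}$ gives
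\[
2^{-N_0}\sum_{\bo z}F_\chi(\bo u(\bo z))=p_{\bo x}\mathbf 1\{\chi=1\}+\epsilon_\chi,
\qquad
\epsilon_\chi=\sum_{\bo y\neq0:\ \bo y^{\mathsf T}G=0}\hat F_\chi(\bo y)(-1)^{\bo y\cdot\bo u_0}.
\]
Averaging first over $\bo u_0$ and then over $G$, and using Parseval's identity,
\[
\E\bigl[\mathbf 1_{\mathcal E}|\epsilon_\chi|^2\bigr]\leq2^{1-N_0}\sum_{\bo y}|\hat F_\chi(\bo y)|^2=2^{1-N_0}p_{\bo x}.
\]
Call $\bo x$ good if $|\epsilon_\chi|\leq p_{\bo x}/(6M)$ for all $\chi\in\Gamma_{2t}$. By Markov's inequality, the probability that $\mathcal E$ holds and $\bo x$ is not good is at most
\[
72M^42^{-N_0}/p_{\bo x}=O(n^{-2}).
\]
By averaging, we can fix $(G,\bo u_0)$ in $\mathcal E$ such that $\bo X$ is typical and good with probability at least $1-1/n$.

\emph{Exact uniformity.}
Let $\bo x$ be typical and good. Taking $\chi=1$ shows that $\{\bo z:\bo u(\bo z)\in\Omega_{\bo x}\}$ has density at least $5p_{\bo x}/6$. Let $\mu$ be the uniform law on this set, and view characters as functions of $\bo z$ through $\bo u$. Then $|\E_\mu\chi|\leq1/(3M)$ for every nontrivial $\chi\in\Gamma_{2t}$.

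The matrix $(\E_\mu[\chi'\bar\chi])_{\chi',\chi\in\Gamma_t}$ therefore differs from the identity by at most $1/3$ in $\ell_1$ operator norm. Inverting it by a Neumann series yields $\psi=\sum_{\chi\in\Gamma_t}a_\chi\bar\chi$ with
\[
\E_\mu[\psi\chi']=\mathbf 1\{\chi'=1\}\quad\text{for all }\chi'\in\Gamma_t,
\qquad
|a_1-1|+\sum_{\chi\neq1}|a_\chi|\leq\frac12 .
\]
By the first property, $\bo u_A$ is uniform under the complex measure $\psi\mu$ whenever $|A|\leq t$. The same then holds under its real part. By the second property, $\operatorname{Re}\psi\geq1/2$. Thus $(\operatorname{Re}\psi)\mu$ is a probability distribution, and we take it as the law of $\bo Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Let $D=\lceil\log N_0\rceil+2$. Take $D$ arrays of $16s\Delta$ independent uniform \emph{seed bits}. For each $j\in[N_0]$, select one location in each array, and let the \emph{pad} $\sigma_j$ be the sum of the $D$ selected bits.

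The locations can be fixed so that any $s\Delta$ pads are independent and uniform. Indeed, select them at random. If $a\leq s\Delta$ given pads sum identically to zero, then in each array at least $a/2$ of their selections repeat an earlier one. This has probability at most $(2^a16^{-a/2})^D=2^{-aD}$, and $\sum_{a\geq1}N_0^a2^{-aD}<1$.

We now use a generalized connection network~\cite{ofman,thompson}. For every $m\geq2$, there is a graph with $m$ inputs, $m$ outputs, and $O(m\log m)$ edges in which any map from outputs to inputs can be realized by vertex-disjoint trees. Each tree contains exactly one input, together with the outputs mapped to it. Take $m=16s\Delta D+1$. Label the inputs with the seed bits and the constant zero, and label all other vertices with fresh uniform bits. Fix $s$ disjoint \emph{bundles} of $\Delta D$ outputs each. Store:
\begin{itemize}
\item the padded bits $z_j+\sigma_j$;
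\item for each edge, the sum of the labels of its endpoints;
\item for each bundle, the sum of its labels.
\end{itemize}
The length is as claimed.

Let $\phi_1,\ldots,\phi_s$ be the forms, with zero forms appended if necessary. Each $\phi_a(\bo\sigma)$ is a sum of at most $\Delta D$ seed bits. Map the outputs of bundle $a$ to these seed bits, one output per bit, and map all remaining outputs to the zero input. Read the edge sums of the corresponding trees, all bundle sums, and the padded bits of the variables that occur in the forms.

Root each tree at its input. Every tree edge then leads to its own fresh label, so the edge sums read are jointly uniform and independent of the seed. At most $s\Delta$ padded bits are read, so they too are jointly uniform, and independent of the edge sums. Finally, the sum of bundle $a$ equals
\[
\phi_a(\bo z)+\phi_a(\bo z+\bo\sigma)+(\text{a fixed sum of edge sums that are read}).
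\]
The observation thus determines the values $\phi_a(\bo z)$, and its law depends on nothing else.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Compression at the entropy rate is compatible with exactly private access to every substring and to every subset of sublinear size. For Markov sources that are not flat, subsets of linear size force a strictly higher rate.

Three gaps remain. First, the constant $\alpha$ in Theorem~\ref{thm:ach} is very small, and the layers are obtained by a random choice. It would be interesting to know whether redundancy $O(t)$ suffices beyond the cost of ordinary compression, and whether Theorem~\ref{thm:iid} extends to sources with memory. Second, for Markov sources our codes serve unions of order $n/\log n$ arbitrary intervals, while Theorem~\ref{thm:conv} excludes only a linear number. Third, Theorem~\ref{thm:conv} does not cover flat sources with memory or non-Markov sources, and we do not know which of these escape the penalty.

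\section*{Appendix A: Proof of Lemma~\ref{lem:free}}

Let the eight layers be independent uniformly random partitions into sets of size $L$. Write $\rho=\rho(L,K)$. Distances refer to the adjacency relation, and checks from different layers are regarded as distinct.

\emph{Exposing the checks near a set.}
Fix $T_0\subseteq[n]$ of size $\tau$, where $1\leq\tau\leq\rho n$. Let $U$ be the set of positions within distance two of $T_0$, so that $|U|\leq K^2\tau$. For each layer in turn, scan $U$ in increasing order. If the current element is not yet in an exposed check of that layer, it \emph{starts} a check, and the other $L-1$ members are drawn one at a time. Each draw is uniform over the positions not yet placed in that layer.

Call a draw \emph{bad} if it lies within distance two of $U$ or of an earlier draw from any layer, and \emph{good} otherwise. The number of draws plus $|U|$ is at most $D=8LK^2\tau\leq n/2$. Given the past, a draw is therefore bad with probability at most $2K^2D/n$. The number $Y$ of bad draws satisfies
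\[
\Pr(Y\geq2\tau)\leq\binom D{2\tau}\Bigl(\frac{2K^2D}n\Bigr)^{2\tau}\leq\Bigl(64eL^2K^6\frac\tau n\Bigr)^{2\tau}.
\]
There are at most $(en/\tau)^\tau$ sets of size $\tau$, and $4096e^3<10^5$. The probability that $Y\geq2\tau$ for some $T_0$ is thus at most
\[
\sum_{1\leq\tau\leq\rho n}\Bigl(10^5L^4K^{12}\frac\tau n\Bigr)^\tau\leq\sum_{\tau\geq1}10^{-\tau}<1 .
\]
Fix layers for which $Y<2\tau$ for every $T_0$.

\emph{Finding a free pair.}
Let $T$ be nonempty with $|T|\leq\rho n$. Choose a maximal $T_0\subseteq T$ whose elements are at pairwise distance at least three. Then $T\subseteq U$, and every position is adjacent to at most one element of $T_0$. From the $8\tau$ pairs $(i,\lambda)$ with $i\in T_0$, we discard three kinds in turn.
\begin{enumerate}
\item Discard $(i,\lambda)$ if some neighbor of $i$, possibly $i$ itself, shares its layer-$\lambda$ check with another element of $U$. A check containing $s\geq2$ elements of $U$ contains at least $s-1$ bad draws, and causes at most $s\leq2(s-1)$ discards. So at most $2Y$ pairs are discarded.

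\item For each remaining pair, $i$ is the only element of $U$ in $Q(i,\lambda)$. Hence $i$ starts this check, and its helpers are draws. Discard the pair if one of these draws is bad. This removes at most $Y$ pairs.

\item Discard a remaining pair if one of its helpers is adjacent to a later draw. That later draw is bad. It is adjacent to at most one good draw, since two good draws are never within distance two. This removes at most $Y$ pairs.
\end{enumerate}
Since $4Y<8\tau$, some pair $(i,\lambda)$ survives. Condition (a) of Definition~\ref{def:free} holds by the first rule, and condition (b) by the second.

For (c), let $j\in T\setminus\{i\}$ and $\mu\in[8]$. The check $Q(j,\mu)$ was exposed and is distinct from $Q(i,\lambda)$. Each of its members is either an element of $U$ or a draw made for $Q(j,\mu)$. By the second rule, the helpers of $(i,\lambda)$ are not adjacent to elements of $U$ or to earlier draws. By the third, they are not adjacent to later draws. Hence $(i,\lambda)$ is free in $T$. \qed

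\section*{Appendix B: Proof of Lemma~\ref{lem:typ}}

The process of disjoint length-$b$ blocks need not be ergodic, so we use overlapping windows, as in~\cite{shields}. Let $\theta=\varepsilon/\log q$. By the Shannon--McMillan theorem, there are $a\geq1/\varepsilon$ and $\mathcal G\subseteq\cX^a$ with
\[
|\mathcal G|\leq2^{a(\cH+\varepsilon)},\qquad\Pr(X_1^a\notin\mathcal G)\leq\theta\delta/4 .
\]
Let $\cT$ consist of the words of length $b$ in which at most $\theta b$ of the length-$a$ windows lie outside $\mathcal G$.

For such a word, some residue class modulo $a$ contains the starting points of at most $\theta b/a$ windows outside $\mathcal G$. The windows starting in this class are disjoint and cover all but at most $2a$ positions. The word is specified by the class, the uncovered symbols, the list of exceptional windows, and the contents of the windows. Hence, for large $b$,
\[
|\cT|\leq a\,q^{2a}\,2^{b/a}\,q^{\theta b}\,2^{b(\cH+\varepsilon)}\leq2^{b(\cH+4\varepsilon)} .
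\]

If more than $\delta\ell/(2b)$ blocks of $X_1^\ell$ lie outside $\cT$, then more than $\theta\delta\ell/2$ of its windows lie outside $\mathcal G$. By the ergodic theorem, the probability of this event tends to zero. In particular, $\cT$ is nonempty. For an ergodic Markov source of order $k$, the windows of length $\max\{a,k\}$ form a finite irreducible Markov chain on the words of positive probability, so the convergence is exponential~\cite[Section~3.1]{dz}. \qed

\end{document}
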